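# Bailey's ${}_6\psi_6$ sum and elliptic beta integrals from invariant theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A representation $V$ of a simple group $G$ determines a multilateral ${}_6\psi_6$ series, an Askey–Wilson integral and an elliptic beta integral. Under explicit conditions on $V$, we prove uniformly that these are finite products whose factors are read off from the Hilbert series of $\mathbb C[V]^G$. This evaluates the $\mathrm{Spin}(N)$ elliptic beta integrals, $7\le N\le14$, for which Spiridonov and Vartanov conjectured product formulas. It also proves the $E_6$ and $E_7$ evaluations conjectured by Okazaki and Smith.

## 1. Introduction

Bailey's ${}_6\psi_6$ sum, the Askey–Wilson integral and Spiridonov's elliptic beta integral have many multivariable extensions, mostly proved one family at a time. Schlosser [Sc] lists the sums of Gustafson, van Diejen and Ito, adds another, and notes the lack of a representation-theoretic explanation for the type of his series. In terms of representations, the best previous results known to me are these.

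* Sums and $q$-beta integrals are known for several families for the classical groups and for $G_2$ on $4\times\mathbf7$ (Gustafson [Gu] and others), for $F_4$ on $3\times\mathbf{26}$ (Ito [It]), and for adjoint representations (Macdonald, Cherednik; see [It]). Okazaki and Smith [OS] conjectured four more cases, for $E_6$ and $E_7$.
* Rains [Ra] proved the elliptic integrals of types $A_n$ and $BC_n$ proposed by van Diejen and Spiridonov. Other cases with two-index tensors follow by composing these [Sp, BBS]. Ito and Noumi [IN] proved the $G_2$ case. Spiridonov and Vartanov [SV, §3] conjectured a list of $\mathrm{Spin}(N)$ evaluations, based on the confining gauge theories of [CSS].

### Notation

Let $G$ be a simply connected simple complex group of rank $r$, with maximal torus $T$, Weyl group $W$, roots $\Phi$, Weyl vector $\rho$ and highest root $\varphi$. Normalise $(\varphi,\varphi)=2$, and use this form to regard the coroot lattice $Q^\vee$ as a sublattice of the weight lattice. Put $h=(\rho,\varphi)+1$. The symbol $\int$ means the normalised Haar integral over $z$ in the compact torus.

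Let $V=V_1\oplus\dots\oplus V_n$, with each $V_i$ irreducible and nontrivial, of character $\chi_i$. The letter $\lambda$ runs over the weights of $V$ with multiplicity, including zero weights. Set $t_\lambda=t_i$ for weights of $V_i$. The *index* $\mu_i$ of $V_i$ is defined by $\sum_{\lambda\in V_i}(\lambda,\xi)^2=\mu_i|\xi|^2$. The adjoint representation has index $2h$. Put $u=t^\mu$ and $|d|=\sum d_i$.

Define integers $\kappa_d$ by writing the multigraded Hilbert series of $\mathbb C[V]^G$ as
$$H(t)=\prod_{0\ne d\in\mathbb N^n}(1-t^d)^{-\kappa_d}.$$
Thus $\kappa_d$ counts generators, minus relations, plus higher corrections. We use
$$(x;p,q)_\infty=\prod_{i,j\ge0}(1-xp^iq^j),\qquad \theta(x;p)=(x,p/x;p)_\infty,\qquad \Gamma(x)=\frac{(pq/x;p,q)_\infty}{(x;p,q)_\infty}.$$

Let $D$ be the multiset of weights with $(\lambda,\varphi)=1$. Call $V$ *tame* if

* **(T1)** $|(\lambda,\varphi)|\le1$ for every $\lambda$;
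* **(T2)** $\sum_\lambda(\lambda,\xi)^3=0$ for every $\xi$ (automatic outside type $A$);
* **(T3)** $\sum_{\lambda\in D}(\lambda,\xi)^2\le\sum_{\alpha\in\Phi,\,(\alpha,\varphi)=1}(\alpha,\xi)^2$ for every real $\xi\perp\varphi$.

### Results

**Theorem A.** *Let $V$ be tame with $|\mu|=2h+2$. Suppose the summands can be grouped as $V=V'\oplus V''$, where $V''$ has index at least $2$ and $V'$ contains a closed orbit with trivial stabiliser. If $0<|p|,|q|,|t_i|<1$ and $t^\mu=pq$, then*
$$I:=\frac{(p;p)_\infty^r(q;q)_\infty^r}{|W|}\int\frac{\prod_\lambda\Gamma(t_\lambda z^\lambda)}{\prod_{\alpha\in\Phi}\Gamma(z^\alpha)}=\prod_{|d|\le2h+1,\ \kappa_d>0}\Gamma(t^d)^{\kappa_d}.$$
*Moreover $\kappa_{\mu-d}=-\kappa_d$ for $1\le|d|\le 2h+1$, with $\kappa=0$ outside $\mathbb N^n$. So the terms of $H$ of degree at most $h+1$ determine the product.*

**Corollary.** *Theorem A applies to $SL_6$ on $\Lambda^3\mathbb C^6\oplus4(\mathbf6\oplus\mathbf 6^*)$, and to the following 25 cases:*

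* *$\mathrm{Spin}(N)$, for $N=7$ or $9\le N\le14$, on spinors of total dimension $S$ and any chiralities, together with $N-1-S/8\ge0$ vectors, where $24\le S\le64$;*
* *$\mathrm{Spin}(8)$ on seven $8$-dimensional summands, with no type occurring more than four times.*

For example, $\mathrm{Spin}(8)$ with four vectors (parameters $t_i$) and three spinors of one chirality (parameters $s_a$) gives
$$I=\prod_{i\le j}\Gamma(t_it_j)\prod_{a\le b}\Gamma(s_as_b)\,\Gamma(t_1t_2t_3t_4s_as_b)\prod_{i<j,\ a<b}\Gamma(t_it_js_as_b).\tag{1}$$

**Theorem B.** *Let $V$ be tame with $|\mu|=2h$. Suppose (T3) is strict whenever $\xi$ is a long root. Then only finitely many $\kappa_d$ are nonzero, and for $|q|,|t_i|<1$,*
$$A(t):=\frac{(q;q)^r_\infty}{|W|}\int\frac{\prod_{\alpha\in\Phi}(z^\alpha;q)_\infty}{\prod_\lambda(t_\lambda z^\lambda;q)_\infty}=\prod_d(t^d;q)_\infty^{-\kappa_d}.\tag2$$
*For $0<|q|<1$ and generic $z\in T$,*
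$$\sum_{\nu\in Q^\vee}\frac{\prod_\lambda(q^{1+(\lambda,\nu)}t_\lambda z^\lambda;q)_\infty}{\prod_{\alpha\in\Phi}(q^{1+(\alpha,\nu)}z^\alpha;q)_\infty}=(q;q)_\infty^r\prod_d(qt^d;q)_\infty^{\kappa_d}\tag3$$
*coefficientwise in $t$. If $V$ is self-dual, the series converges absolutely for small $t$, and (3) holds there.*

For $SL_2$ on four copies of $\mathbb C^2$, (3) is Bailey's sum. Its factors come from the six Plücker coordinates and their one relation.

**Theorem C.** *Theorem B applies in the following cases. Put $\tau=\prod t_i$, and let $e_k$ and $s_\pi$ denote elementary symmetric and Schur polynomials.*

*For $E_7$ on $3\times\mathbf{56}$,*
$$\textstyle\sum\kappa_dt^d=s_{11}(t)+s_4(t)+s_{33}(t)+s_{422}(t)+\tau^4+\tau^6-\tau^{12}.\tag4$$
*For $E_6$ on four summands, each $\mathbf{27}$ or $\mathbf{27}^*$, put $(x_i,y_i)=(t_i,t_i^2)$ or $(t_i^2,t_i)$ accordingly. Then*
$$\textstyle\sum\kappa_dt^d=e_1(x)e_1(y)+e_3(x)+e_3(y)+\sum_{|J|=2}\prod_{i\in J}x_i\prod_{i\notin J}y_i+\tau^3-\tau^6.\tag5$$

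**Scope.** The conjectures in [SV] take their factors from tables of invariants, whereas Theorem A takes them from $H$. Comparing the two is a finite character computation, which I have not carried out table by table. The hypotheses are sufficient but not necessary: adjoint representations violate (T1). I do not claim that Schlosser's series is a special case, or that (3) converges when $V$ is not self-dual.

**Credit for methods.** The coboundary relations in §3 follow Aomoto's method, in the form used in [IN]. Lemma 1 is modelled on the admissibility theorem of Kontsevich and Soibelman [KS]. Lemma 4 is a variant of an argument in the appendix of [Ra]. The theta function argument for (3) is of the kind used by Macdonald and Ito.

## 2. Poles at roots of unity

Let $f^{[k]}$ be $f$ with all variables raised to the $k$th power. The plethystic exponential and its inverse are
$$\operatorname{Exp}f=\exp\sum_k\frac{f^{[k]}}k,\qquad \operatorname{Log}F=\sum_k\frac{\operatorname{m\ddot ob}(k)}k(\log F)^{[k]}.$$
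Thus $\operatorname{Log}H=\sum\kappa_dt^d$.

Put $\operatorname{Alt}=\sum_W\operatorname{sgn}(w)w$ and $\Delta=\operatorname{Alt}z^\rho$. The Macdonald identity [Ma] states that
$$\vartheta_q(z):=\Delta\,(q;q)_\infty^r\prod_{\alpha\in\Phi}(qz^\alpha;q)_\infty=\operatorname{Alt}\sum_{\gamma\in\rho+hQ^\vee}q^{(|\gamma|^2-|\rho|^2)/2h}z^\gamma.\tag6$$
Hence $\vartheta_q(q^\nu z)=q^{-h|\nu|^2/2}z^{-h\nu}\vartheta_q(z)$ for $\nu\in Q^\vee$. For $W$-invariant $f$, put
$$\langle f\rangle_q=\int\vartheta_q\,z^{-\rho}f=\frac{(q;q)^r_\infty}{|W|}\int f\prod_{\alpha\in\Phi}(z^\alpha;q)_\infty.$$

**Lemma 1.** *Let $x$ be a finite set of variables, and let $Y\in\mathbb Z[T]^W[q][[x]]$ vanish at $x=0$. Put $Z=\langle\operatorname{Exp}[Y/(1-q)]\rangle_q$. Then each $x$-coefficient of $(1-q)\operatorname{Log}Z$ is a polynomial in $q$.*

*Proof.* The coefficients are rational in $q$, and their finite poles are roots of unity. Let $\zeta$ have order $k$, and put $q=\zeta e^\hbar$.

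By (6), $\int\vartheta_qz^\gamma=b(\gamma)e^{\hbar(|\gamma|^2-|\rho|^2)/2h}$, where $b$ is periodic under $khQ^\vee$. Expand $b(\gamma)=\sum_ca_cc^\gamma$, over the finitely many $c\in T$ killed by $khQ^\vee$.

We claim that $a_c=0$ unless $c^k$ is regular. Suppose $c^\alpha=\zeta^j$ for a root $\alpha$. The symmetries of $\vartheta_q$ give, for every Laurent polynomial $f$,
$$\int\vartheta_q f=-\int\vartheta_q(z)\,(q^{-j}z^\alpha)^{hj|\alpha^\vee|^2/2}f(q^{j\alpha^\vee}s_\alpha z).$$
At $q=\zeta$, the reflection fixes $c$ and the multiplier equals $1$ there. So $a_c=-a_c$, proving the claim.

All the regular points $c^k$ are conjugate to $c_0=\exp(2\pi i\rho/h)$, because $\rho$ is the only strictly dominant weight with $(\,\cdot\,,\varphi)<h$.

The polar part of $\log\operatorname{Exp}[Y/(1-q)]$ at $\hbar=0$ is $S(z^k,x^k)/(k^2\hbar)$, where $S=-\sum_jY^{[j]}|_{q=1}/j^2$. Let $\mathbb E F=(e^{\hbar\nabla^2/2h}F)(0)$ be the formal Gaussian mean in $\xi\in\operatorname{Lie}T$. Then
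$$Z=\sum_ca_c\,\mathbb E\Big[F_c\exp\frac{S(c^ke^{k\xi},x^k)}{k^2\hbar}\Big],\qquad F_c\in\mathbb C[[\xi,\hbar,x]].$$
Let $\mathcal W(x)$ be the value of $S(c_0e^\xi,x)-h|\xi|^2/2$ at its formal critical point. In each term, translate $\xi$ to the critical point. This extracts the factor $\exp(\mathcal W(x^k)/k^2\hbar)$, the same for every $c$, and leaves an exponent $O(\xi^2)/\hbar$. Since $\mathbb E$ supplies one factor $\hbar$ for every two factors $\xi$, what remains is regular at $\hbar=0$.

As $Z=1$ at $x=0$, the polar part of $\log Z$ is therefore $\mathcal W(x^k)/(k^2\hbar)$. The polar part of $\operatorname{Log}Z$ is then
$$\hbar^{-1}\sum_j\operatorname{m\ddot ob}(j)\,\frac{\mathcal W(x^{\operatorname{lcm}(j,k)})}{\operatorname{lcm}(j,k)^2}.$$
If $k>1$, choose a prime $\ell\mid k$. The terms $j$ and $j\ell$, with $\ell\nmid j$, cancel. Only a simple pole at $q=1$ remains. ∎

## 3. First order difference equations

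Let $V$ be tame. By (T1), $V_i$ contributes $\mu_i$ weights to $D$. Polarising (T2) gives
$$\sum_{\lambda\in D}\lambda=\tfrac12|\mu|\varphi.\tag7$$

For parameters $|s_i|<1$ and holomorphic functions $f,\psi$ on $T$, put
$$L(f)=\int f\,\vartheta_q\prod_\lambda\Gamma(s_\lambda z^\lambda),\qquad B=\prod_{\lambda\in D}\theta(s_\lambda z^\lambda;p),\qquad \psi^*(z)=q^{-h}z^{-h\varphi}\psi(q^{-\varphi}s_\varphi z).$$
Here $s_\varphi$ is the reflection in $\varphi$. The map $*$ is an involution, and
$$(z^{-\eta})^*=q^jz^{-\eta+j\varphi},\qquad j=(\eta,\varphi)-h.\tag8$$

**Lemma 2.** *$L((\psi+\psi^*)B)=0$. This also holds for $p=0$.*

*Proof.* Multiplication by $B$ replaces $\Gamma(s_\lambda z^\lambda)$ by $\Gamma(qs_\lambda z^\lambda)$ for $\lambda\in D$. The resulting product of gamma functions is invariant under $z\mapsto q^{-\varphi}s_\varphi z$. It has no poles on the translates of the compact torus by $|q|^{-x\varphi}$, $0\le x\le1$. The same substitution multiplies $\vartheta_q$ by $-q^{-h}z^{-h\varphi}$. Now shift the contour. ∎

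Until the end of §5 we assume the hypotheses of Theorem A. Since $pq/t_i=u/t_i$ is a monomial in $t$, the integral $I$ is a convergent power series in $t,p,q$ with constant term $1$. Choose $\varepsilon$ so that it converges and $|I-1|<\frac12$ when $|t_i|,|p|,|q|<\varepsilon$.

We fix $p$ and **regard $q=u/p$ as a function of $t$** on $X=(\mathbb C^*)^n$. Put
$$U=\{t\in X:|t_i|<\varepsilon,\ |q|<\varepsilon\},\qquad \Lambda=\{m\in\mathbb Z^n:m\cdot\mu=0\}.$$
For $m\in\Lambda$, the automorphism $\sigma_mt=q^mt$ of $X$ preserves $q$. Let $\Omega_m=U\cap\sigma_m^{-1}U$.

**Proposition 3.** *Let $m\in\Lambda$, and let $p>0$ be sufficiently small. Then $\Omega_m\ne\emptyset$, and $I(\sigma_mt)/I(t)$ extends from $\Omega_m$ to a meromorphic function $R_m$ on $X$. For $l\in2\mathbb Z^n$, the ratio $R_m(p^lt)/R_m(t)$ is a constant times a monomial.*

*Proof.* Write $m=m^+-m^-$ with $m^\pm\in\mathbb N^n$ and $k:=\mu\cdot m^\pm\ge2$. Put $s=q^{-m^-}t$, so that $s^\mu=pq^{1-k}$.

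Let $\Theta$ be the space of holomorphic $f$ on $T$ with
$$f(p^\nu z)=p^{-(h+k)|\nu|^2/2}z^{-(h+k)\nu}f(z)\qquad(\nu\in Q^\vee).$$
Its anti-invariant part $\Theta^-$ has a basis indexed by the strictly dominant $\eta$ with $(\eta,\varphi)<h+k$. It contains
$$f_\pm=\frac{\vartheta_p(z^{-1})}{|W|}\prod_\lambda\prod_{0\le j<m^\pm_\lambda}\theta(q^js_\lambda z^\lambda;p).$$
When $|s_i|,|q|<1$, we have $L(f_-)=I(t)$ and $L(f_+)=I(\sigma_mt)$.

*Step 1: relations in $\Theta^-$.* Put
$$M\nu=(h+k)\nu-\sum_{\lambda\in D}(\lambda,\nu)\lambda,\qquad \chi(\nu)=\prod_{\lambda\in D}(-s_\lambda p^{-1/2})^{(\lambda,\nu)}.$$
Then $\psi B\in\Theta$ if and only if $\psi(p^\nu z)=\chi(\nu)p^{-(M\nu,\nu)/2}z^{-M\nu}\psi(z)$. Let $\Psi$ be the space of such holomorphic $\psi$.

By (7), $M\varphi=(k-1)\varphi$, so $M$ commutes with $s_\varphi$. Also $\chi(\varphi)=p^{-h}q^{1-k}$. The multiplier of $\psi^*$ is that of $\psi$ times $(p^hq^{k-1}\chi(\varphi))^{-(\varphi,\nu)}=1$. So $*$ preserves $\Psi$. By Lemma 2, $L$ kills
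$$\mathcal N_t=\{\operatorname{Alt}((\psi+\psi^*)B):\psi\in\Psi\}\subset\Theta^-.$$

Let $\Phi_0$ be the set of roots orthogonal to $\varphi$. Combining (T3) with $\sum_\Phi(\alpha,\xi)^2=2h|\xi|^2$ gives, for all real $\nu$,
$$(M\nu,\nu)\ge k|\nu|^2-\tfrac12(\varphi,\nu)^2+\sum_{\alpha\in\Phi_0^+}(\alpha,\nu)^2.\tag9$$
So $M$ is positive definite. Hence $\Psi$ is spanned by the series
$$\psi_\eta=\sum_{\nu\in Q^\vee}\chi(\nu)^{-1}p^{(M\nu,\nu)/2-(\eta,\nu)}z^{M\nu-\eta},$$
where $\eta$ is any weight. These are holomorphic in $t\in X$.

*Step 2: $\mathcal N_t$ generically has codimension at most one.* Take $q=\varepsilon/2$ and all $s_i=(pq^{1-k})^{1/(2h+2)}$, and let $p\to0$. This point lies in $\Omega_m$ for small $p$, and $B\to1$.

Let $\eta=\rho+\omega$ with $\omega$ dominant and $1\le\ell:=(\omega,\varphi)\le k$. These are all the indices of the basis of $\Theta^-$ except $\rho$. Write $a=(\varphi,\nu)$. The coefficient of the $\nu$th term of $\psi_\eta$ is $c^ap^{e(\nu)}$, where $c^2=q^{k-1}$ and
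$$e(\nu)=\tfrac12(M\nu,\nu)-(\eta,\nu)+\tfrac12ha.$$
Use (9) and $2\rho=(h-1)\varphi+\sum_{\Phi_0^+}\alpha$ to obtain
$$e(\nu)\ge\delta(\nu)-\frac{a(a-2)}4+\sum_{\alpha\in\Phi_0^+}\binom{(\alpha,\nu)}2,\qquad\delta(\nu)=\frac{|\omega-k\nu|^2-|\omega|^2}{2k}.$$
The weight $\omega$ lies in the closed fundamental alcove of $W\ltimes kQ^\vee$. So $\delta\ge0$ on $Q^\vee$, with equality only if $\omega-k\nu\in W\omega$. There are three cases.

* Suppose $a\notin\{0,2\}$. With $x=\lfloor a/2\rfloor$, the inequality $\delta(\nu-x\varphi)\ge0$ gives $\delta(\nu)\ge x(k(a-x)-\ell)>a(a-2)/4$. So $e(\nu)>0$.
* Suppose $a=0$. Then $e(\nu)\ge0$. Equality forces $k\nu=\omega-w\omega$ for some $w\in W$. This is a nonnegative combination of simple roots and is orthogonal to $\varphi$, so $\nu$ lies in the coroot lattice of $\Phi_0$. Equality also forces $(\alpha,\nu)\in\{0,1\}$ on $\Phi_0^+$. A coroot lattice has no nonzero minuscule element, so $\nu=0$.
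* Suppose $a=2$. Then $\delta(\nu)=\delta(\nu-\varphi)+k-\ell$. By the previous case $e(\nu)\ge0$, with equality only if $\nu=\varphi$ and $\ell=k$. In that event the term is exactly $(z^{-\eta})^*$.

Thus $\psi_\eta+\psi_\eta^*$ tends to $z^{-\eta}+q^jz^{-\eta+j\varphi}$ or to twice that, with $j=\ell-1$. Since $|\eta-j\varphi|^2=|\eta|^2-2jh$, the antisymmetrised limits are linearly independent by triangularity. Independence persists for small $p$, and then for generic $t$.

Near the chosen point, $L$ kills $\mathcal N_t$ and $L(f_-)\ne0$. So for generic $t$, $\mathcal N_t$ is a hyperplane not containing $f_-$. Define $R_m$ by $f_+\equiv R_mf_-\pmod{\mathcal N_t}$. It is meromorphic by Cramer's rule, and it equals $I(\sigma_mt)/I(t)$ on the connected set $\Omega_m$.

*Step 3: periodicity.* Replacing $t$ by $p^lt$ multiplies $q$ and the $s_i$ by integer powers of $p$. So $f_\pm$ are multiplied by constants times monomials. These cannot involve $z$, since $f_\pm$ stay in $\Theta$.

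The subspace $\Psi B\subset\Theta$ is unchanged. The involution $\psi B\mapsto\psi^*B$ on it is multiplied by a constant times a monomial, again independent of $z$. This factor is $\pm1$, because the result is an involution. The sign is continuous in $t$, so it is a character of $l$. Hence $\mathcal N_{p^lt}=\mathcal N_t$ for $l\in2\mathbb Z^n$. ∎

## 4. The divisor of $R_m$

Call a hypersurface *binomial* if it has an equation "monomial $=$ constant". Let $X_-=\{t\in X:|q|<1\}$.

**Lemma 4.** *For fixed $p$, the function $I$ extends meromorphically to $X_-$.*

*Proof.* The poles of the integrand on $T\times X_-$ form a locally finite family of binomial hypersurfaces. We show that integrating over one coordinate $z$ preserves this property. Let $y$ denote the other variables.

A polar hypersurface involving $z$ has the form $z^a=cy^e$ with $a>0$. Over a small connected neighbourhood of the initial values of $y$, it lies inside or outside $|z|=1$. Call it inner or outer accordingly.

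Near any other value of $y$, integrate over a circle that avoids the poles. Add the residues at inner poles outside this circle, and subtract those at outer poles inside it. There are finitely many such poles, by local finiteness along a path from the initial region. These local definitions agree on overlaps.

The result is meromorphic. Its poles lie on the polar hypersurfaces not involving $z$, or where an inner pole meets an outer one. These again form a locally finite binomial family avoiding the initial region. Now iterate. ∎

Consequently $I\circ\sigma_m=R_mI$ on $X_-$.

**Proposition 5.** *Suppose also that $E=\mathbb C^*/p^{2\mathbb Z}$ has no complex multiplication, which excludes only countably many $p$. Then*
$$R_m=\text{constant}\cdot\text{monomial}\cdot\prod_c\theta_c(t^c).\tag{10}$$
*Here $c$ runs over finitely many pairwise nonproportional primitive vectors, and each $\theta_c(x)$ is a finite product of factors $\theta(ax;p^2)^{\pm1}$.*

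*Proof.* Let $Z$ be an irreducible component of the divisor of $R_m$, and let $\bar Z$ be its image in $E^n$. If $\bar Z$ is a translate of an abelian subvariety, then $Z$ is binomial, since $\operatorname{End}E=\mathbb Z$.

Suppose it is not. Then the Albanese variety of a resolution of $\bar Z$ maps onto $E^n$. So $\pi_1(\bar Z_{\rm reg})$ has image of finite index in $\pi_1(E^n)$. Hence $Z$ is stable under $t\mapsto p^lt$ for all $l$ in a finite index sublattice $\Lambda'\subset\mathbb Z^n$.

Fix $t_0\in Z_{\rm reg}$. Join it by paths in $Z_{\rm reg}$ to its translates by a basis of $\Lambda'$. Any two lattice points can be joined by basis steps that stay within a bounded distance of the segment between them. Translating our paths therefore shows that all points $p^lt_0$ with $l\in\Lambda'$ and $\mu\cdot l$ sufficiently large lie on a single irreducible component $Z_0$ of $Z\cap X_-$.

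If all $l_i$ are large, this point lies in $U$. If all coordinates of $l+(\mu\cdot l)m$ are large, it lies in $\sigma_m^{-1}U$. Both choices are possible, and $I$ has no zeros or poles on $U$. So $I$ and $I\circ\sigma_m$ both have order zero along $Z_0$. This contradicts the choice of $Z$.

All components are therefore binomial. Dividing $R_m$ by suitable $\theta_c$ and a monomial leaves $e^g$ with $g$ holomorphic on $X$. By Proposition 3, $g(p^lt)-g(t)$ is constant for each $l\in2\mathbb Z^n$. The Laurent expansion of $g$ then shows that $g$ is constant. ∎

## 5. Proof of Theorem A

Work in $\mathbb Q[[t,p,q]]/(pq-u)$. Call $d\in\mathbb N^n$ *reduced* if $d-\mu\notin\mathbb N^n$. There is a unique expansion
$$\operatorname{Log}I=\sum_{d\text{ reduced}}t^dG_d(p,q).$$
Each $G_d$ has integer coefficients and is symmetric in $p$ and $q$.

**Step 1. If $d\notin\mathbb Q\mu$, then $G_d=f_d/((1-p)(1-q))$ with $f_d\in\mathbb Z$.**

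Eliminate $q$ and write $\log I=\sum_e\ell_e(p)t^e$, with $\ell_e=0$ for $e\notin\mathbb N^n$. Each $\ell_e$ is holomorphic for $0<|p|<\varepsilon$. Fix $m\in\Lambda$, and put $e'=e+(e\cdot m)\mu$. On $\Omega_m$, the coefficient of $t^{e'}$ in $\log R_m$ is
$$p^{-e\cdot m}\ell_e-\ell_{e'}.\tag{11}$$
By (10), the nonconstant terms lie on the lines $\mathbb Zc$. The terms on $\mathbb Zc$ exponentiate to $\theta_c(t^c)$, up to a constant and a monomial.

Suppose $e$ and $e'$ both lie in $\mathbb N^n\setminus\{0\}$, and that (11) is nonzero. Choose the sign of $c$ so that $e'$ is a positive multiple of $c$. All coefficients at negative multiples of $c$ vanish by (11). So $\theta_c$ has no zeros or poles in a punctured disc about $0$. Its divisor is periodic, hence empty. This contradicts the nonvanishing of (11).

Thus $\ell_{e'}=p^{-e\cdot m}\ell_e$ whenever $e,e'\in\mathbb N^n$. This holds for uncountably many $p$, so identically. The map $e\mapsto e'$ is a linear automorphism of $\mathbb Z^n$, so the coefficients of $\operatorname{Log}I$ satisfy the same relation. Write $G_d=\sum_{b\ge0}\gamma_b(p)q^b$ and choose $m$ with $d\cdot m>0$. The relation says that $\gamma_{b+d\cdot m}=\gamma_b$ for all $b\ge0$.

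On the other hand, $I=\langle\operatorname{Exp}[Y/(1-q)]\rangle_q$, where
$$Y=\frac{\sum_i(t_i\chi_i-qy_i\bar\chi_i)-p(1-q)\chi_{\mathfrak g}}{1-p},\qquad y_i=p/t_i,$$
and $\bar\chi_i$ is the dual character. Apply Lemma 1 with independent variables $t,y,p$.

For fixed $d$ and $a$, only finitely many monomials $t^ey^bp^c$ specialise to the form $t^dp^aq^j$ with $j\in\mathbb Z$. Indeed, they satisfy $|b|+c=a-j$ and $|e|+c=a+|d|+j(|\mu|-1)$. So the coefficient of $p^a$ in $(1-q)G_d$ is a polynomial in $q$.

The coefficient of $p^a$ in $\gamma_b$ is therefore both periodic and eventually constant in $b$. It is constant, so $G_d=\gamma_0(p)/(1-q)$. Symmetry in $p$ and $q$ completes Step 1.

**Step 2. The series $F_0=\sum_{d\notin\mathbb Q\mu}f_dt^d$ is a polynomial, and $uF_0(1/t)=-F_0(t)$.**

The terms with $d\in\mathbb Q\mu$ are fixed by $\sigma_m$. Therefore
$$\operatorname{Log}R_m=\frac{N_m}{1-p},\qquad N_m=\sum_df_dt^d\,\frac{q^{d\cdot m}-1}{1-q}.\tag{12}$$
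One finite set of lines serves in (10) for uncountably many $p$. It therefore contains every $t$-exponent of $N_m$.

A term with $f_d\ne0$ contributes $|d\cdot m|$ pairwise nonproportional exponents $d+j\mu$. Different $d$ lie in different classes modulo $\mathbb Z\mu$, so they do not cancel. Hence $|d\cdot m|$ is bounded. Letting $m$ run through a basis of $\Lambda$ leaves only finitely many reduced $d$.

Write $N_m|_{p=1}=\sum n_et^e$. By (12), $R_m$ is a rational function times $\prod_e(t^e;p)_\infty^{-n_e}$. Fix a primitive $c$, and remove the factors $\theta(t^{jc};p)^{-n_{-jc}}$ for $j>0$. It follows that the divisor of
$$\prod_{j>0}(x^j;p)_\infty^{\,n_{-jc}-n_{jc}}$$
is periodic up to a finite divisor. It avoids a neighbourhood of $0$, so it is finite. But if $j$ is maximal with a nonzero exponent, it contains all the points $e^{2\pi i/j}p^{-a}$, $a\ge0$. Hence $n_e=n_{-e}$ for every $e$.

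At $p=1$ we have $q=u$. The substitution $t\mapsto1/t$ sends
$$t^d\,\frac{u^{d\cdot m}-1}{1-u}\quad\text{to}\quad-t^{\mu-d}\,\frac{u^{(\mu-d)\cdot m}-1}{1-u}.$$
Choose $m$ with $d\cdot m\ne0$ and compare classes modulo $\mathbb Z\mu$. This gives $f_{\mu-d}=-f_d$.

**Step 3. The remaining part $C=\sum_{d\in\mathbb Q\mu}t^dG_d$.**

We use the following standard fact (see [PV]).

> **(R)** If the generic orbit in a $G$-module $V_0$ is closed with stabiliser $K$, then for every $G$-module $M$ the module $(\mathbb C[V_0]\otimes M)^G$ has rank $\dim M^K$ over $\mathbb C[V_0]^G$. The ratio of their Hilbert series is therefore regular at $1$, with value $\dim M^K$.

By Luna's slice theorem, (R) applies to $V'$ with $K=1$.

Put $t_i=x$ on $V'$, and call the other variables $t''$. By Weyl's integration formula, $I$ is the Haar integral of $\operatorname{Exp}[x\chi_{V'}]\operatorname{Exp}[Y']$ over the compact form of $G$, where
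$$Y'=\frac{\sum_i(t_i\chi_i-ut_i^{-1}\bar\chi_i)}{(1-p)(1-q)}-\Big(\frac p{1-p}+\frac q{1-q}\Big)\chi_{\mathfrak g}-x\chi_{V'}.$$
Give $x$ degree $0$ and each $t''$ degree $1$. Give $p$ and $q$ degree half the index of $V''$. That index is at least $2$, so every term of $Y'$ has positive degree.

The degree zero part of $I$ is thus $H_{V'}(x)=\operatorname{Exp}F_0(x,0)$. Its pole order at $x=1$ gives $F_0(1,0)=\dim V'-\dim G=:n_0$.

Eliminate $q$ and apply (R) to each coefficient in $t''$ and $p$. At $x=1$, the series $I/H_{V'}$ becomes $\operatorname{Exp}[Y']$ evaluated at $z=1$. Taking $\operatorname{Log}$ gives, at $x=1$,
$$(1-p)(1-q)C+F_0=n_0(1-u)+\sum_{V_i\subset V''}\dim V_i\,(t_i-u/t_i).$$
The right side has the antisymmetry of Step 2. The series $C$ involves $t$ only through a single monomial, which contains $t''$, so setting $x=1$ loses no information about $C$. Hence $(1-p)(1-q)C$ is a polynomial in $t$ alone, with the same antisymmetry.

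**Step 4. Identifying the factors.**

We have shown that
$$I=\operatorname{Exp}\frac{F(t)}{(1-p)(1-q)},\qquad F\in\mathbb Z[t],\quad F(0)=0,\quad uF(1/t)=-F(t).$$
In particular $F$ has degree at most $2h+1$.

Modulo $p$ and $q$, $I$ is the Haar integral of $\operatorname{Exp}\sum_i(t_i\chi_i-ut_i^{-1}\bar\chi_i)$. The monomial $u/t_i$ has degree $2h+1$, and $V_i^*$ has no invariant vector. So this integral agrees with $H$ through degree $2h+1$. Therefore $F=\sum_{|d|\le2h+1}\kappa_dt^d$.

Finally, pair $d$ with $\mu-d$ and use
$$\Gamma(t^d)=\operatorname{Exp}\frac{t^d-t^{\mu-d}}{(1-p)(1-q)}.$$
This proves the formula near the origin. Analytic continuation gives it on the whole domain. ∎

## 6. Proof of Theorem B

**A triangular recurrence.** Use Lemma 2 with $p=0$ and $s=t$. Then $A=L(z^{-\rho})$ and $B=\prod_D(1-t_\lambda z^\lambda)$. Let $\|\gamma\|$ be the maximum of $(\gamma,\beta)$ over long roots $\beta$.

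Let $\eta\ne\rho$ be strictly dominant, and write $(\eta,\varphi)=h+j$ with $j\ge0$. By (8),
$$L\big((z^{-\eta}+q^jz^{-\eta+j\varphi})B\big)=0.\tag{13}$$
The monomials here are $z^{-\gamma}$ with $\gamma=\eta-x\varphi-\sum_{\lambda\in S}\lambda$, where $x\in\{0,j\}$ and $S\subset D$. We claim that $\|\gamma\|<h+j$ unless $\gamma=\eta$ or $\gamma=s_\varphi\eta$. Let $\beta$ be a long root.

* If $\beta=\pm\varphi$, use $(\gamma,\varphi)=h+j-2x-|S|$ and $|D|=2h$. The extreme cases are $(x,S)=(0,\emptyset)$ and $(j,D)$, which give $\eta$ and $s_\varphi\eta$.
* If $(\beta,\varphi)=1$, then $\beta$ and $\varphi-\beta$ are positive long roots. So $(\lambda,\beta)\ge0$ on $D$, by (T1). Hence $(\gamma,\beta)\le(\eta,\beta)<h+j$. By (7), also $(\gamma,-\beta)<j+h$.
* If $\beta\perp\varphi$, the number of $\lambda\in D$ with $(\lambda,\beta)=-1$ is $\frac12\sum_D(\lambda,\beta)^2$. By the strict form of (T3), this is less than $h-\frac12\sum_{\Phi_0^+}(\alpha,\beta)^2$. Also $(\eta-\rho,\beta)\le j+1$. Therefore
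$$(\gamma,\beta)<h+j+1-\sum_{\alpha\in\Phi_0^+}\binom{(\alpha,\beta)}2\le h+j,$$
where the last step uses the term $\alpha=\pm\beta$.

This proves the claim. Since $L$ is anti-invariant, (13) expresses $(1-q^ju)L(z^{-\eta})$ as a $\mathbb Z[t,q]$-combination of values of smaller norm. (For $j=0$, first divide by $2$.) By induction,
$$(u;q)_k\,L(z^{-\gamma})/A\in\mathbb Z[t,q]\qquad\text{if }\|\gamma\|\le h-1+k.$$

For $m\in\{0,1\}^n$ we have $A(q^mt)=L\big(z^{-\rho}\prod_\lambda(1-t_\lambda z^\lambda)^{m_\lambda}\big)$. The exponents here have norm at most $h-1+\mu\cdot m$. Hence
$$P_m:=(u;q)_{\mu\cdot m}\,A(q^mt)/A(t)$$
lies in $\mathbb Z[t,q]$, and it equals $1$ at $t=0$.

By (7), $B=uz^{h\varphi}\prod_D(1-t_\lambda^{-1}z^{-\lambda})$. Applying $s_\varphi$ thus turns (13) into the same relation for $(V^*,1/t,1/q)$. These relations determine the rational functions $L(z^\gamma)/A$, which are therefore regular at $1/t=0$. So $P_m$ has the top term
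$$\pm\, q^{\binom{\mu\cdot m}2}\,u^{\mu\cdot m}\prod_it_i^{m_i\dim V_i},\tag{14}$$
in the sense that every other $t$-monomial of $P_m$ divides this one.

**The product is finite.** Put $P=P_{(1,\dots,1)}$ and $E=(u;q)_\infty/A$. Then $E(t)=P(t)E(qt)$, so $E=\prod_{j\ge0}P(q^jt)$ is entire in $t$.

Since $EA=(u;q)_\infty$, the polynomial $P$ has no zero in the open unit polydisc in $(t,q)$. Its Mahler measure is therefore $|P(0)|=1$. By Kronecker's theorem in several variables [Bo], an integer polynomial of Mahler measure $1$ is, up to a sign and a monomial, a product of cyclotomic polynomials in monomials. Nonvanishing in the polydisc lets us take nonnegative exponents. So $P$ is a finite product of factors $(1-t^dq^b)^{\pm1}$.

By Lemma 1, $E=\operatorname{Exp}[-\sum_dg_d(q)t^d/(1-q)]$ with $g_d\in\mathbb Z[q]$. Then
$$P=\operatorname{Exp}\Big[-\sum_dg_d(q)(1+q+\dots+q^{|d|-1})t^d\Big],$$
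so almost all $g_d$ vanish.

**The $g_d$ are constant.** Comparing the $t$-degree and the power of $q$ in (14) gives
$$\sum|d|^2g_d(1)=4h^2+\dim V,\qquad\sum\Big(|d|\,g_d'(1)+\binom{|d|}2g_d(1)\Big)=\binom{2h}2.$$
Hence $\sum|d|\,(g_d(1)-2g_d'(1))=\dim V+2h$.

At $q=0$ we have $H=(1-u)\prod(1-t^d)^{-g_d(0)}$. Knop [Kn] proved that for semisimple $G$ the rational function $H(x,\dots,x)$ has degree at least $-\dim V$. So $\sum|d|\,g_d(0)\le\dim V+2h$. Thus
$$\sum|d|\,(g_d(1)-g_d(0))\ge2\sum|d|\,g_d'(1).\tag{15}$$

Let $E_0=\prod_d(t^d;q)_\infty^{g_d(1)}$. Then $\Pi=E_0/E$ is a finite product of factors $(1-t^dq^b)^{\pm1}$. We show that it is a polynomial.

Fix $q\in(0,1)$. A pole of $\Pi$ would lie on $Z_0$, where $Z_k=\{t^c=\zeta q^{-a-k|c|}\}$, with $c\in\mathbb N^n$ primitive, $\zeta$ a root of unity and $a\in\mathbb Q_{\ge0}$. The order of $E_0$ along $Z_k$ is the same for all $k\ge0$. The order of $E$ is nondecreasing in $k$, because $E(t)=P(t)E(qt)$. The two orders agree for large $k$. So $\Pi$ has no pole along $Z_0$.

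In terms of total degree in $t$, (15) says that $\deg\Pi|_{q=0}\ge2\deg\Pi$. For a polynomial this forces $\deg\Pi=0$. So $\Pi=1$ and every $g_d$ is constant. This proves (2).

We record two consequences. With $g=\sum g_dt^d=u+\operatorname{Log}H$,
$$\prod_d(1-t^d)^{g_d}=P|_{q=0}\ \text{ is a polynomial},\tag{16}$$
and (14) for unit vectors $m$ gives
$$\sum g_dd_i=\dim V_i+\mu_i,\qquad\sum g_dd_id_j=\delta_{ij}\dim V_i+\mu_i\mu_j.\tag{17}$$

**The bilateral sum.** For an invariant Laurent polynomial $f$,
$$\sum_\nu\frac{f(q^\nu z)}{(q;q)_\infty^r\prod_\alpha(q^{1+(\alpha,\nu)}z^\alpha;q)_\infty}=\frac1{\vartheta_q(z)}\sum_\nu q^{h|\nu|^2/2}z^{h\nu}(\Delta f)(q^\nu z).$$
Take $\Delta f=\operatorname{Alt}z^\gamma$. By (6), the right side is $\operatorname{sgn}(w)\,q^{(|\rho|^2-|\gamma|^2)/2h}$ if $\gamma\in w\rho+hQ^\vee$. Otherwise $\gamma$ is fixed by a reflection in $W\ltimes hQ^\vee$, and the right side is $0$. In both cases it equals $\langle f\rangle_q$ with $q$ replaced by $1/q$.

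Apply this to the $t$-coefficients of
$$\prod_\lambda(qt_\lambda z^\lambda;q)_\infty=\operatorname{Exp}\frac{\sum t_i\chi_i}{1-q^{-1}}.$$
The coefficients of (2) are rational in $q$, so we may replace $q$ by $1/q$ there. This gives (3).

Finally let $V$ be self-dual. Then $\sum_{(\lambda,\nu)<0}(\lambda,\nu)^2=h|\nu|^2$, so the quadratic powers of $q$ in the summand cancel. For $|t_i|\le\epsilon$, the $\nu$th term is $O_\epsilon\big(c^{|\nu|}\epsilon^{\sum_\lambda|(\lambda,\nu)|/2}\big)$, with $c$ independent of $\epsilon$. For small $\epsilon$ the series converges absolutely and uniformly. ∎

## 7. The explicit cases

We use standard branching rules, and the principal isotropy groups tabulated in [Sw].

### Proof of the Corollary

For $\mathrm{Spin}(N)$, conditions (T1) and (T2) are immediate, and $h=N-2$. With $v$ vectors, the index is $2v+S/4=2h+2$.

The system $\Phi_0$ is that of $\mathfrak{sl}_2\oplus\mathfrak{so}_{N-4}$. The roots with $(\alpha,\varphi)=1$ form $\mathbb C^2\otimes\mathbb C^{N-4}$. The set $D$ consists of $v$ copies of $\mathbb C^2$ and $\mathfrak{so}_{N-4}$-spinors of total dimension $S/4$. Comparing indices, (T3) says $v\le N-4$ and $S\le64$ when $N\ne8$. For $N=8$ it says that each type occurs at most four times. These are the stated conditions. For $N=8$, use triality to make the vectors the most frequent type.

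Let $V''$ be one vector, or one spinor if $v=0$. We construct the closed orbit in stages: if $Gx$ and $G_xy$ are closed, then so is $G(x,y)$.

When $v\ge1$, choosing $v-1$ orthonormal vectors leaves $\mathrm{Spin}(2+S/8)$ acting on spinors of total dimension $S$. When $v=0$, we have $\mathrm{Spin}(7)$ on five spinors or $\mathrm{Spin}(9)$ on three.

For $\mathrm{Spin}(5)=Sp_4$ and $\mathrm{Spin}(6)=SL_4$, a basis of $\mathbb C^4$ finishes the construction. In the other cases we first reduce to $G_2$, using:

* one spinor of $\mathrm{Spin}(7)$;
* two opposite half-spinors of $\mathrm{Spin}(8)$;
* one spinor of $\mathrm{Spin}(9)$, then one spinor of its stabiliser $\mathrm{Spin}(7)$;
* two half-spinors of $\mathrm{Spin}(10)$ of equal chirality.

At least three copies of $\mathbf7$ remain. They reduce $G_2$ to $SL_3$, then $SL_2$, then $1$.

For $SL_6$ the index is $14=2h+2$, and (T1) and (T2) are clear. Both sides of (T3) have index $2$ on $\Phi_0=A_3$. On the remaining direction $\xi=(2,-1,-1,-1,-1,2)$, (T3) reads $32\le72$. Take $V''=2\times\mathbf6^*$. A generic three-form leaves $SL_3\times SL_3$, and three vectors then leave the trivial group. ∎

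For (1) we need $H$ through degree $7$. The centre forces even degrees in $t$ and in $s$, so one of these degrees is at most $2$. Functions on at most four vectors of $SO_8$ are free over the invariants, and $\Lambda^k\mathbb C^8$ has harmonic multiplicity $e_k$. Also $S^2\mathbf8_s=1\oplus\Lambda^4_+$ and $\Lambda^2\mathbf8_s=\Lambda^2\mathbb C^8$. These facts and triality give, through degree $7$,
$$\operatorname{Log}H=\sum_{i\le j}t_it_j+(1+e_4(t))\sum_{a\le b}s_as_b+e_2(t)e_2(s).$$
This proves (1).

### Proof of Theorem C

For $E_6$ we have $\mu_i=6$ and $h=12$, and the two sides of (T3) have indices $4<6$ on $A_5$. For $E_7$ we have $\mu_i=12$ and $h=18$, and the indices are $6<8$ on $D_6$. The representations are minuscule. So Theorem B applies, and it remains to find the polynomial $g$.

By Schwarz's tables [Sw], removing one summand leaves a polynomial ring of invariants. Its generators have the multidegrees given by (4) or (5) with the corresponding $t_i=0$. So only *interior* exponents, those with all $d_i>0$, are in question.

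By (16), the factors on the ray through a primitive $c$ multiply to a product of cyclotomic polynomials in $t^c$. The $k$th cyclotomic polynomial contributes to $\big(\sum_jg_{jc},\ \sum_jjg_{jc},\ \sum_jj^2g_{jc}\big)$ as follows:

| $k$ | $1$ | $2$ | $3$ | $\ge4$ |
|---|---|---|---|---|
| contribution | $(1,1,1)$ | $(0,1,3)$ | $(0,2,8)$ | $(0,\ \ge2,\ \ge12)$ |

Two facts follow.

* **(a)** The outermost nonzero coefficient on each ray is positive.
* **(b)** Each ray contributes a nonnegative amount to $\sum g_d(d_1-d_2)^2$. It contributes at least $8$ if it contains an exponent of $g$ with $|d_1-d_2|\ge3$.

**$E_6$ on $4\times\mathbf{27}$.** Three summands have generic stabiliser $SL_3$, and the fourth reduces it to $1$. So $H$ has a pole of order $108-78=30$, and $\sum g_d=31$. Use (17) and subtract the known terms. The interior part of $g$ satisfies
$$\sum g_d=7,\qquad\sum g_dd_1=12,\qquad\sum g_dd_1^2=24,\qquad\sum g_d(d_1-d_2)^2=4.$$
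By the last equation and $S_4$-symmetry, the nondiagonal part is either two orbits of type $(a,a,a,a\pm1)$ or one orbit of type $(a,a,a+1,a+1)$.

The first option has eight terms, which exceeds $7$. In the second, the equation $\sum g_dd_1=12$ forces $a=1$. The diagonal ray is left with $(1,3,9)$, so its factor is $1-\tau^3$. This is (5).

**The other $E_6$ cases.** Let $\Xi$ be the true $\operatorname{Log}H$ minus the claimed one. Both $\mathbf{27}$ and $\mathbf{27}^*$ have generic stabiliser $F_4$, and they are isomorphic as $F_4$-modules. By (R), $\operatorname{Log}H|_{t_4=1}$ is the same in all cases. So is the right side of (5), which becomes
$$\prod_{i\le3}(1+t_i+t_i^2)+\sum_{i\le3}t_i^3+\tau^3-\tau^6.$$
The same applies to each variable. Thus $\Xi$ vanishes at $t_i=0$ and $t_i=1$. The action of the centre then shows that $\prod t_i(1-t_i^3)$ divides $\Xi$.

Because of the factor $1-t_3$, the interior sum $\sum g_d(d_1-d_2)^2$ has its claimed value, which is at most $6$. If $\Xi\ne0$, it has an interior exponent with $|d_1-d_2|\ge3$. No such exponent occurs in (5), so it occurs in $g$. This contradicts (b).

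**$E_7$.** The generic stabiliser on $\mathbf{56}$ is $E_6$, and $\mathbf{56}$ restricts to $\mathbf{27}\oplus\mathbf{27}^*\oplus1\oplus1$. By (R), $\operatorname{Log}H|_{t_3=1}$ equals $1+2(t_1+t_2)$ plus (5) at $x=(t_1,t_2,t_1^2,t_2^2)$, $y=(t_1^2,t_2^2,t_1,t_2)$. Direct expansion shows that (4) has the same value.

Using the centre again, the difference is $\Xi=\Xi_0\prod t_i(1-t_i^2)$, with $\Xi_0$ symmetric. As before, the interior sum $\sum g_d(d_1-d_2)^2$ has its claimed value, here $24$. The interior exponents in (4) satisfy $|d_1-d_2|\le2$.

Suppose $\Xi_0$ is not a polynomial in $\tau$. Then the maximum of $d_1-d_2$ on $\Xi$ is at least $3$. It is attained at least twice, because of the factor $1-t_3^2$. Together with their mirror images, these exponents give four rays contributing at least $32$. This contradicts (b).

So $\Xi=f(\tau)\prod(1-t_i^2)$, with $f$ even and $f(0)=0$. If $\deg f=2k\ge4$, then $(2k+2,2k,2k)$ and $(2k+2,2k+2,2k)$ are outermost on their rays and have coefficients of opposite signs. This contradicts (a).

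Hence $f=c\tau^2$, and the coefficient of $\tau^2$ in $H$ is $5+c$. Now $S^2\mathbf{56}=\mathbf{133}\oplus\mathbf{1463}$. The triple tensor products with zero, one, two and three factors $\mathbf{1463}$ have $1,0,1,1$ invariants respectively. So this coefficient is $1+0+3+1=5$, and $c=0$. ∎

## References

* [BBS] S. Bajeot, S. Benvenuti, M. Sacchi, *S-confining gauge theories and supersymmetry enhancement*, JHEP 08 (2022) 042.
* [Bo] D. W. Boyd, *Kronecker's theorem and Lehmer's problem for polynomials in several variables*, J. Number Theory 13 (1981).
* [CSS] C. Csáki, M. Schmaltz, W. Skiba, *Confinement in N=1 SUSY gauge theories and model building tools*, arXiv:hep-th/9612207.
* [Gu] R. A. Gustafson, *Some q-beta and Mellin–Barnes integrals on compact Lie groups and Lie algebras*, Trans. Amer. Math. Soc. 341 (1994).
* [It] M. Ito, *Askey–Wilson type integrals associated with root systems*, Ramanujan J. 12 (2006).
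* [IN] M. Ito, M. Noumi, *Elliptic extension of Gustafson's q-integral of type $G_2$*, arXiv:1902.04858.
* [Kn] F. Knop, *Über die Glattheit von Quotientenabbildungen*, Manuscripta Math. 56 (1986).
* [KS] M. Kontsevich, Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011).
* [Ma] I. G. Macdonald, *Affine root systems and Dedekind's η-function*, Invent. Math. 15 (1972).
* [OS] T. Okazaki, D. J. Smith, *3d exceptional gauge theories and boundary confinement*, JHEP 11 (2023) 199; arXiv:2308.14428.
* [PV] V. L. Popov, E. B. Vinberg, *Invariant theory*, in Algebraic Geometry IV, Springer, 1994.
* [Ra] E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010).
* [Sc] M. Schlosser, *A new multivariable ${}_6\psi_6$ summation formula*, Ramanujan J. 17 (2008).
* [Sp] V. P. Spiridonov, *Theta hypergeometric integrals*, Algebra i Analiz 15 (2003).
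* [SV] V. P. Spiridonov, G. S. Vartanov, *Elliptic hypergeometry of supersymmetric dualities II. Orthogonal groups, knots, and vortices*, arXiv:1107.5788.
* [Sw] G. W. Schwarz, *Representations of simple Lie groups with regular rings of invariants*, Invent. Math. 49 (1978).
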